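\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bb}{\bm{b}}
\newcommand{\bd}{\bm{d}}
\newcommand{\be}{\bm{e}}
\newcommand{\br}{\bm{r}}
\newcommand{\bt}{\bm{t}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\norm}[1]{\|#1\|_\infty}
\newcommand{\EPA}{\ensuremath{\exists\mathrm{PA}}}
\newcommand{\BEPA}{\ensuremath{\exists^{\le}\mathrm{PA}}}
\DeclareMathOperator{\adj}{adj}

\title{A short proof of efficient quantifier elimination\\ for Presburger arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haase, Krishna, Madnani, Mishra, and Zetzsche proved that an existential
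Presburger formula can be rewritten in polynomial time so that all its
quantifiers are bounded. Consequently, a block of existential quantifiers can
be removed in singly exponential time. Their proof uses the structure theory of
polyhedra, and the other known route to the exponential bound uses
fraction-free Gaussian elimination. We give a proof that needs only the
cofactor expansion of a determinant. We choose a witness together with a basis
of inequalities so as to minimize the total slack, and a single exchange shows
that this slack is small. The argument applies directly to Boolean combinations
of inequalities and congruences. It also recovers the small model property of
Haase et al.\ for parametric integer programming, with the same constants.
\end{abstract}

\section{Introduction}

The first-order theory of $\langle\Z;+,<\rangle$ was proved decidable by
Presburger~\cite{Pre29}, who showed that its quantifiers can be eliminated once
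congruences are added to the language. Cooper's version of the
method~\cite{Coo72} takes triply exponential time~\cite{Opp78}. For a single
existential block, the best known bound remained doubly exponential until 2024,
when two independent papers lowered it to singly exponential. Haase, Krishna,
Madnani, Mishra, and Zetzsche~\cite{HKMMZ24} did so through a stronger
statement: all quantifiers of the block can be made bounded in polynomial time.
Their proof finds a rational solution on a minimal face of a polyhedron, and
then an integral solution nearby. The second step is the proximity argument of
Cook, Gerards, Schrijver, and Tardos~\cite{CGST86}, which needs small generators
of cones and Carath\'eodory's theorem. Chistikov, Mansutti, and
Starchak~\cite{CMS24}, developing an observation of Weispfenning~\cite{Wei97},
instead remove one variable at a time by nondeterministic Gauss--Jordan
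elimination. They keep the coefficients small with the exact divisions of
Bareiss~\cite{Bar68}, which rest on the Desnanot--Jacobi identity. Later
versions of this procedure~\cite{MS25,HMS25} also build on Bareiss' method.

This paper proves the theorem of Haase et al.\ without polyhedral theory and
without an induction over the variables. Suppose that $n$ variables $\bx$ are to
be eliminated, and fix values for the free variables. Among all points that give
the atoms the same truth values as a given witness, and all sets of $n$ linearly
independent inequalities, choose a point and a set with least total slack. If a
chosen inequality had large slack, we could reduce it by a short step that
leaves the other $n-1$ slacks unchanged. Only an inequality with small slack
could block this step, and we would have done better to choose that inequality
instead. So all $n$ slacks are small. Solving the resulting $n$ equations
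expresses $\bx$ as an affine function of the free variables with small
coefficients, and it remains to substitute this function into the formula.

The idea of looking for solutions at which some constraints are almost tight is
old. For one variable, it underlies Cooper's method. The proof that integer
programming is in $\mathsf{NP}$ in the textbook of Hopcroft and
Ullman~\cite[Ch.~13]{HU79} repeatedly moves a solution along small kernel
vectors until the almost tight constraints have full rank. Artmann et
al.~\cite[Lem.~1]{AEGOVW16} prove a similar statement for programs in standard
form by perturbing an optimal solution. Our argument belongs to this family, and
the plan of guessing an affine function by bounded quantifiers is
from~\cite{HKMMZ24}. What we add is, first, the joint minimization over points
and bases. It replaces the iteration and the separate bound on kernel vectors by
one exchange, with a single adjugate matrix supplying both the step and the
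solution. Second, the step preserves the truth value of every atom, so that we
need no normal form, no elimination of congruences, and no variables that select
the true atoms.

\section{Preliminaries}

For a vector or matrix $X$, we write $\norm{X}$ for the largest absolute value
of an entry. A \emph{subdeterminant} of a matrix is the determinant of a square
submatrix; we include the empty submatrix, with determinant $1$. The
\emph{adjugate} $\adj(B)$ of $B\in\Z^{n\times n}$ is its transposed cofactor
matrix. Its entries are subdeterminants of $B$ up to sign, and
$\adj(B)B=\det(B)I$. If $\bm{w}$ is the $k$-th column of $\adj(B)$, then
expansion along row $k$ gives, for every $\ba\in\Z^n$,
\begin{equation}\label{cofactor}
  \ba^\top\bm{w}=\det\bigl(B\text{ with its $k$-th row replaced by }\ba^\top\bigr).
\end{equation}

\paragraph{Presburger arithmetic}
Variables range over $\Z$, and constants are written in binary. A formula of
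\emph{existential Presburger arithmetic} (\EPA) has the form
$\exists\bx\colon\varphi(\bx,\by)$, where $\bx=(x_1,\ldots,x_n)$,
$\by=(y_1,\ldots,y_m)$, and $\varphi$ is a Boolean combination of atoms
\[
  \ba^\top\bx\le f(\by)\qquad\text{and}\qquad \ba^\top\bx\equiv f(\by)\pmod{\mu}.
\]
Here $\ba\in\Z^n$, $\mu\in\Z$, and $f$ is an affine function with integer
coefficients. We assume $\mu\ge1$ in input formulas, since the sign of $\mu$ is
irrelevant and a congruence modulo $0$ is a pair of inequalities. We also assume
$n\ge1$.

\paragraph{Bounded existential Presburger arithmetic}
Following~\cite{HKMMZ24}, a formula of \BEPA{} has the form
$\exists^{\le k_1}u_1\cdots\exists^{\le k_h}u_h\colon\psi$. The bounds $k_j$ are
given in binary, and $\exists^{\le k}u$ ranges over the integers with $|u|\le
k$. The formula $\psi$ is a Boolean combination of atoms
\begin{equation}\label{atoms}
  \sum_{i=1}^m p_iy_i\le p_0\qquad\text{and}\qquad
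  \sum_{i=1}^m p_iy_i\equiv p_0\pmod{p},
\end{equation}
where $p,p_0,\ldots,p_m\in\Z[u_1,\ldots,u_h]$. A bounded quantifier in front of
a vector or matrix applies to each of its entries.

\section{Main results}

We prove the following theorem, which is \cite[Thm.~3.1]{HKMMZ24}.

\begin{theorem}\label{main}
There is a polynomial-time algorithm that translates each \EPA{} formula into an
equivalent \BEPA{} formula.
\end{theorem}

The bounded variables of the output have exponentially many assignments, where
``exponential'' means $2^{N^{O(1)}}$ for inputs of length $N$. Each assignment
turns $\psi$ into a quantifier-free Presburger formula whose constants have
polynomially many bits, and hence exponential length in unary. Taking the
disjunction of these formulas yields \cite[Cor.~3.2]{HKMMZ24}:

\begin{corollary}\label{qe}
Each \EPA{} formula has a quantifier-free equivalent that can be computed in
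exponential time, even if its constants must be written in unary.
\end{corollary}

The upper bounds that Haase et al.\ derive for Ramsey quantifiers,
well-quasi-orderings, and monadic decomposability use these two statements as
black boxes, so we do not repeat them.

\section{Quantifier elimination}

Consider a system $A\bx\le\bb$ and an integer $M\ge1$. Call two points of $\Z^n$
\emph{indistinguishable} if they satisfy exactly the same inequalities of the
system and are componentwise congruent modulo $M$. We refer to the classes of
this equivalence relation as \emph{cells}. Theorem~\ref{main} will follow from
the next proposition.

\begin{proposition}\label{cells}
Let $A\in\Z^{\ell\times n}$, $\bb\in\Z^\ell$, and $M\ge1$, and suppose that all
subdeterminants of $A$ have absolute value at most $\Delta$. Then every cell
contains a point $\frac1q(E\bb+\be)$, where $q\in\Z$, $E\in\Z^{n\times\ell}$,
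and $\be\in\Z^n$ satisfy
\[
  1\le q\le\Delta,\qquad \norm{E}\le\Delta,\qquad \norm{\be}\le nM\Delta^2.
\]
\end{proposition}

For $M=1$, the integral solutions of a feasible system form one cell. So one of
them is $D\bb+\bd$ with $D=E/q$ and $\bd=\be/q$, where all numerators and
denominators are bounded by $\Delta$ in $D$ and by $n\Delta^2$ in $\bd$. This is
exactly \cite[Prop.~4.1]{HKMMZ24}, the parametric version of the bound of von
zur Gathen and Sieveking~\cite{vzGS78}. We first deduce the theorem and then
prove the proposition.

\paragraph{Proof of Theorem~\ref{main}}
Given $\exists\bx\colon\varphi(\bx,\by)$, list the inequalities occurring in
$\varphi$ as a system $A\bx\le\bb(\by)$ with $\ell$ rows. Let $M$ be the product
of the moduli in $\varphi$, with $M=1$ if there are none. By the Leibniz
formula, $\Delta=(n\cdot\max\{1,\norm{A}\})^n$ bounds all subdeterminants of
$A$. Both $M$ and $\Delta$ have polynomially many bits and do not depend on
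$\by$.

Introduce variables $q$, $E$, $\be$, and abbreviate $\bt=E\bb(\by)+\be$. We
substitute $\bt/q$ for $\bx$ in $\varphi$ and clear the denominator. That is,
let $\varphi^*$ result from the replacements
\begin{align*}
  \ba^\top\bx\le f(\by) &\quad\leadsto\quad \ba^\top\bt\le qf(\by),\\
  \ba^\top\bx\equiv f(\by)\pmod{\mu} &\quad\leadsto\quad
  \ba^\top\bt\equiv qf(\by)\pmod{q\mu}.
\end{align*}
If $q\ge1$ and $\bt=q\bx$, then each atom has the same truth value as its
replacement, and so $\varphi^*$ holds if and only if $\varphi(\bx,\by)$ does.
The algorithm outputs
\begin{equation}\label{output}
  \exists^{\le\Delta}q\;\;\exists^{\le\Delta}E\;\;\exists^{\le nM\Delta^2}\be\colon
  \quad q\ge1\;\wedge\;\bigwedge_{j=1}^n t_j\equiv0\pmod{q}\;\wedge\;\varphi^*.
\end{equation}
After collecting terms, every atom has the form~\eqref{atoms}, with polynomials
of degree at most one in the $1+n\ell+n$ bounded variables. Thus \eqref{output}
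is a \BEPA{} formula and can be written down in polynomial time.

Fix $\by\in\Z^m$. If \eqref{output} holds, then $\bx=\bt/q$ is integral and
satisfies $\varphi$. Conversely, suppose that some point satisfies $\varphi$.
Every atom of $\varphi$ has a constant truth value on the cell of this point,
taken with respect to $A\bx\le\bb(\by)$ and $M$. So the whole cell satisfies
$\varphi$, and Proposition~\ref{cells} provides values of $q$, $E$, $\be$ that
make \eqref{output} true.\qed

\subsection{Finding an affine point in each cell}

\begin{proof}[Proof of Proposition~\ref{cells}]
We may assume that $A$ has rank $n$, by appending the inequalities
$x_1\le0,\ldots,x_n\le0$. Indeed, this only subdivides the cells. Expanding
along the new rows shows that $\Delta$ still bounds all subdeterminants. The new
entries of $\bb$ are zero, so their columns can be deleted from $E$ at the end.

Let $\ba_i^\top$ be the $i$-th row of $A$, and call
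$s_i(\bx)=|b_i-\ba_i^\top\bx|$ its \emph{slack} at $\bx$. Given a cell $K$,
choose a point $\bx\in K$ and a set $J$ of $n$ indices of linearly independent
rows such that the natural number
\[
  \sum_{j\in J}s_j(\bx)
\]
is as small as possible. Reordering the inequalities only permutes the columns
of $E$, so we may take $J=\{1,\ldots,n\}$. Let $B$ consist of the first $n$ rows
of $A$.

We claim that $s_k(\bx)\le M\Delta$ for all $k\in J$. Suppose that
$s_k(\bx)>M\Delta$, and let $\bv$ be $M$ times the $k$-th column of $\adj(B)$.
By~\eqref{cofactor}, every row of $A$ satisfies $\ba_i^\top\bv=M\det(B_i)$,
where $B_i$ is $B$ with its $k$-th row replaced by $\ba_i^\top$. If
$\ba_i^\top\bv\ne0$, then $B_i$ is invertible, so we could have chosen $i$ in
place of $k$. In that case, minimality gives
\begin{equation}\label{exchange}
  s_i(\bx)\;\ge\;s_k(\bx)\;>\;M\Delta\;\ge\;|\ba_i^\top\bv|.
\end{equation}
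Thus, a step by $\pm\bv$ changes the left-hand side of each inequality either
not at all or by less than its slack. No inequality changes its truth value, and
$M$ divides $\bv$, so both $\bx+\bv$ and $\bx-\bv$ lie in $K$. For $j\in
J\setminus\{k\}$, the matrix $B_j$ has a repeated row, so these steps preserve
$s_j$. On the other hand, $\ba_k^\top\bv=M\det(B)\ne0$, so by~\eqref{exchange}
with $i=k$, one of the two steps decreases $s_k$. This contradicts minimality
and proves the claim.

Hence $B\bx=(b_1,\ldots,b_n)^\top+\br$ for some $\br\in\Z^n$ with $\norm{\br}\le
M\Delta$. Put $q=|\det(B)|$ and $G=qB^{-1}=\pm\adj(B)$. Then $1\le q\le\Delta$,
the matrix $G$ is integral with $\norm{G}\le\Delta$, and
\[
  q\bx=G\,(b_1,\ldots,b_n)^\top+G\br .
\]
Let $E$ be $G$ padded with zero columns, and let $\be=G\br$. Then
$\bx=\frac1q(E\bb+\be)$ and $\norm{\be}\le n\cdot\Delta\cdot M\Delta$, as
required.
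\end{proof}

\end{document}
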